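\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\FP{\mathbb{FP}}
\def\RP{\mathbb{RP}}
\def\cC{\mathcal C}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Tight designs, the $600$-cell and $p$-frame energies]{A short proof that tight designs and the $600$-cell minimize $p$-frame energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bilyk, Glazyrin, Matzke, Park and Vlasiuk showed that tight designs and the $600$-cell minimize the $p$-frame energy among all probability measures, for $p$ between suitable consecutive even integers. We give a short proof of their theorem that can be checked entirely by hand. For tight designs, one three-term auxiliary polynomial covers both parities of the strength, and a sign argument replaces the Cohn--Kumar theorem on partial products. For the $600$-cell, an integral formula and a small table of integers replace interval arithmetic. The proof also shows that the $600$-cell is the only minimizer on $\RP^3$, up to isometry, for $8<p<10$.
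\end{abstract}

\maketitle

\section{Introduction}

A few exceptionally symmetric configurations, among them the icosahedron, the roots of $E_8$ and the $600$-cell, solve many extremal problems at once. Cohn and Kumar \cite{CK} proved that they minimize every absolutely monotonic energy among configurations of the same size. For some energies they remain optimal when mass may be spread over the sphere in an arbitrary way.

Let $\F$ be $\R$, $\C$ or $\mathbb H$, let $d\ge2$, and let $\S_\F^{d-1}$ be the unit sphere of $\F^d$. The \emph{$p$-frame energy} of a Borel probability measure $\mu$ on this sphere is
\begin{equation}\label{eq:pframe}
\iint |\langle x,y\rangle|^p\,d\mu(x)\,d\mu(y).
\end{equation}
For even $p$, its minimum goes back to Sidelnikov \cite{Sid} and Welch \cite{Wel} and is attained by the uniform measure. For $0<p<2$, Ehler and Okoudjou \cite{EO} showed that an orthonormal basis of $\R^d$ is optimal. The following theorem reaches larger exponents. We write $\mu_\cC$ for the uniform probability measure on a finite set $\cC$; tight designs are defined in Section~\ref{s:designs}.

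\begin{theorem}[Bilyk, Glazyrin, Matzke, Park, Vlasiuk \cite{BGMPV}]\label{t:main}
In each of the following cases, $\mu_\cC$ minimizes \eqref{eq:pframe} over all Borel probability measures on the sphere.
\begin{enumerate}[(i)]
\item $\cC\subset\S_\R^{d-1}$ is a tight spherical $(2M+1)$-design, and $2M-2\le p\le 2M$.
\item $\cC\subset\S_\F^{d-1}$ consists of unit representatives of a tight $M$-design in $\FP^{d-1}$, and $2M-2\le p\le 2M$.
\item $\cC\subset\S_\R^3$ is the vertex set of the $600$-cell, and $8\le p\le10$.
\end{enumerate}
\end{theorem}

Like \cite{BGMPV}, we use the linear programming method of Delsarte and Yudin \cite{Del,Yud} with an interpolating polynomial $h$ that lies below the kernel. The difficulty is to show that $h$ is positive definite, and this is the step that we simplify.

For (i) and (ii), the argument in \cite{BGMPV} expands $h$ by Newton's formula and examines all partial products of its nodes, separately for even and odd $M$. It rests on a theorem of Cohn and Kumar about such products \cite[Theorem~3.1]{CK}. For odd $M$ it also uses nonnegative linearization for a second family of Jacobi polynomials, a case of Gasper's theorem \cite{Gas}. We need neither result. We divide the kernel twice by one polynomial, in the manner of \cite[Section~5]{CK}. The two remainders are Lagrange interpolants at the nodes of a Gauss quadrature, so the signs of their coefficients can be read from a single integral. The argument gives the general form of the result as well (Theorem~\ref{t:tight}), on every compact connected two-point homogeneous space.

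For (iii), the proof in \cite{BGMPV} checks the coefficients of $h$, as functions of $p$, by interval arithmetic. We keep the idea, due to Andreev \cite{And} and used in \cite{CK,BGMPV}, of omitting the one low-degree harmonic that does not average to zero on the $600$-cell. We then write $h$ as a nonnegative combination of polynomials that do not depend on $p$. Reductions to finitely many polynomials appear for other energies in \cite{CW,BDHSS}, where the resulting checks are done by computer. Here they fit in Table~\ref{tab}.

Section~\ref{s:prelim} lists the classical facts that we use. Section~\ref{s:tight} proves (i) and (ii), and Section~\ref{s:600} proves (iii). Section~\ref{s:uniq}, which is not needed for Theorem~\ref{t:main}, treats the cases of equality.

\section{Functions and designs on two-point homogeneous spaces}\label{s:prelim}

\subsection{Two-point homogeneous spaces}
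Let $\Omega$ be a compact connected two-point homogeneous space, that is, a sphere, a projective space $\FP^{d-1}$, or the Cayley plane. Let $\sigma$ be its invariant probability measure and $\vartheta$ its geodesic distance, scaled to have diameter $\pi$. We use the variable
\[
s(x,y)=\cos^2\big(\vartheta(x,y)/2\big)\in[0,1],
\]
which equals $|\langle x,y\rangle|^2$ on $\FP^{d-1}$. Its distribution under $\sigma\otimes\sigma$ is $d\nu=\mathrm{const}\cdot s^\beta(1-s)^\alpha\,ds$, where $\alpha,\beta>-1$ depend on $\Omega$.

Let $P_n$ be the orthogonal polynomials of $\nu$, normalized by $P_n(1)=1$. They are Jacobi polynomials in $2s-1$ and have positive leading coefficients. We use two standard facts.
\begin{enumerate}[(a)]
\item \emph{The addition formula} (see \cite{CK,Lev}). For each $n$ there are finitely many real continuous functions $Y_{n,l}$ on $\Omega$ with $P_n(s(x,y))=\sum_l Y_{n,l}(x)Y_{n,l}(y)$.
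\item \emph{Differentiation} \cite[(4.2.1), (4.21.7)]{Sze}. The derivatives $P_{n+1}'$ are the orthogonal polynomials of $s(1-s)\,d\nu$. Moreover $LP_n=-\lambda_nP_n$, where
\[
Lg=s(1-s)g''+\big(\beta+1-(\alpha+\beta+2)s\big)g'
\]
and the sequence $\lambda_n=n(n+\alpha+\beta+1)$ is increasing.
\end{enumerate}

\subsection{Energies and positive definite polynomials}
For $f\in C[0,1]$ and a probability measure $\mu$ on $\Omega$, put
\[
I_f(\mu)=\iint f(s(x,y))\,d\mu(x)\,d\mu(y).
\]
Let $\K$ be the cone of \emph{positive definite} polynomials, those of the form $h=\sum\widehat h_nP_n$ with all $\widehat h_n\ge0$. By (a), the numbers $I_{P_n}(\mu)$ and $\int P_iP_jP_n\,d\nu=I_{P_iP_jP_n}(\sigma)$ are sums of squares. Hence $\K$ is closed under multiplication, and
\begin{equation}\label{eq:pd}
I_h(\mu)\ge\widehat h_0=\int h\,d\nu\qquad\text{for all }h\in\K.
\end{equation}

\subsection{Designs}\label{s:designs}
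For a finite set $\cC\subset\Omega$, let $\nu_\cC$ be the distribution of $s(x,y)$ under $\mu_\cC\otimes\mu_\cC$. The set $\cC$ is an \emph{$M$-design} if $\nu_\cC$ and $\nu$ give the same integral to each polynomial of degree at most $M$. Throughout, $M\ge1$ and
\[
M=2k+\eps,\qquad \eps\in\{0,1\}.
\]

\begin{definition}
An $M$-design is \emph{tight} if $s(x,y)$ takes exactly $k+\eps$ values on pairs of distinct points: some numbers $a_1,\dots,a_k$ and, when $\eps=1$, the additional value $0$.
\end{definition}

\subsection{From spheres to projective spaces}\label{s:sphere}
The energy \eqref{eq:pframe} of a measure equals the energy $I_f$, with $f(s)=s^{p/2}$, of its image in $\FP^{d-1}$. So it suffices to work in projective space.

A tight spherical $(2M+1)$-design is centrally symmetric \cite{DGS}. Its $M$ inner products in $(-1,1)$ are therefore symmetric about $0$. Their squares take $k$ nonzero values, and take the value $0$ exactly when $M$ is odd. Thus the lines through the design form a tight $M$-design in $\RP^{d-1}$, and part (i) of Theorem~\ref{t:main} follows from part (ii).

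\section{Optimality of tight designs}\label{s:tight}

\subsection{Linear programming}
We use the Delsarte--Yudin bound in the form given in \cite{BGMPV}.

\begin{lemma}\label{l:lp}
Let $f\in C[0,1]$ and $h\in\K$. Suppose that $h\le f$ on $[0,1]$, that $h=f$ on $\supp\nu_\cC$, and that $\int h\,d\nu_\cC=\int h\,d\nu$. Then $\mu_\cC$ minimizes $I_f$.
\end{lemma}

\begin{proof}
By \eqref{eq:pd}, $I_f(\mu)\ge I_h(\mu)\ge\int h\,d\nu=\int h\,d\nu_\cC=I_f(\mu_\cC)$.
\end{proof}

\subsection{Products of orthogonal polynomials}
The polynomial $Q_n=(P_n-P_{n+1})/(1-s)$ has degree $n$ and a positive leading coefficient. It is clearly orthogonal to all polynomials of lower degree with respect to $(1-s)\,d\nu$. Since $1-s$ divides $P_n-P_j$, it follows that
\begin{equation}\label{eq:Q}
\int Q_nP_j\,d\nu=\int Q_nP_n\,d\nu>0\qquad(0\le j\le n).
\end{equation}
In particular $Q_n\in\K$. Put $R_n=Q_n$ if $\eps=0$, and $R_n=P'_{n+1}$ if $\eps=1$. In both cases the $R_n$ have positive leading coefficients and are the orthogonal polynomials of
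\[
d\omega=s^\eps(1-s)\,d\nu .
\]

For $\eps=1$, the next statement is Levenshtein's strengthened Krein condition \cite{Lev}. We derive it from the differential equation, a tool applied to products of Jacobi polynomials by Hylleraas \cite{Hyl}.

\begin{lemma}\label{l:prod}
$s^\eps R_iR_j\in\K$ for all $i,j\ge0$.
\end{lemma}

\begin{proof}
For $\eps=0$ this is a product of two elements of $\K$. For $\eps=1$ we must show that $sP_i'P_j'\in\K$ for $i,j\ge1$. Write $P_iP_j=\sum_n\gamma_nP_n$ with $\gamma_n\ge0$. The product rule gives
\[
2s(1-s)P_i'P_j'=(L+\lambda_i+\lambda_j)(P_iP_j)=\sum_{n=0}^{i+j}e_nP_n,\qquad e_n=(\lambda_i+\lambda_j-\lambda_n)\gamma_n .
\]
The $e_n$ are first nonnegative and then nonpositive, and setting $s=1$ shows that their sum is $0$. So their partial sums are nonnegative, and summation by parts gives
\begin{equation}\label{eq:abel}
2sP_i'P_j'=\sum_{n<i+j}(e_0+\dots+e_n)\,Q_n\in\K. \qedhere
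\end{equation}
\end{proof}

\subsection{Lagrange interpolation}
We write $f[s_0,\dots,s_n]$ for divided differences and recall three of their basic properties \cite{dB}. If $r$ is the polynomial of degree less than $n$ that interpolates $f$ at $s_1,\dots,s_n$, then
\[
f(s)=r(s)+f[s_1,\dots,s_n,s]\prod_{i=1}^n(s-s_i).
\]
Taking a divided difference of $s\mapsto f[s_1,\dots,s_n,s]$ appends the new nodes to the list. Finally, let $f$ be continuous on a closed interval and $n\ge1$ times differentiable inside it. If neither endpoint is a repeated node, then $f[s_0,\dots,s_n]=f^{(n)}(\xi)/n!$ for some interior point $\xi$.

Fix a tight $M$-design $\cC$ and put $w(s)=\prod_{i=1}^k(s-a_i)$. Part (i) of the next lemma is well known \cite{Lev}. Part (ii) applies the classical sign argument of Chebyshev and Markov to the measure supplied by the design.

\begin{lemma}\label{l:interp}
\begin{enumerate}[(i)]
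\item $w$ is a positive multiple of $R_k$. In particular, all $a_i$ lie in $(0,1)$.
\item Suppose that all divided differences of $\phi:(0,1)\to\R$ of order less than $k$, taken at distinct points, are nonnegative. Then the polynomial $r$ of degree less than $k$ that interpolates $\phi$ at $a_1,\dots,a_k$ is a nonnegative combination of $R_0,\dots,R_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $d\omega_\cC=s^\eps(1-s)\,d\nu_\cC$ is nonnegative and is carried by $a_1,\dots,a_k$. Since $\cC$ is an $M$-design, $\omega_\cC$ agrees with $\omega$ on polynomials of degree less than $2k$. Hence $w$ is $\omega$-orthogonal to all polynomials of degree less than $k$, which gives (i).

For (ii), fix $j<k$. Let $g$ be the polynomial of degree less than $j$ that interpolates $\phi$ at the zeros $z_1,\dots,z_j\in(0,1)$ of $R_j$; for $j=0$ take $g=0$. Away from these zeros, $\phi-g$ is a positive multiple of $\phi[z_1,\dots,z_j,s]\,R_j(s)$. So $(\phi-g)R_j\ge0$ on $(0,1)$, and
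\[
\int rR_j\,d\omega=\int(r-g)R_j\,d\omega=\int(r-g)R_j\,d\omega_\cC=\int(\phi-g)R_j\,d\omega_\cC\ge0. \qedhere
\]
\end{proof}

\subsection{Optimality of tight designs}
The following is the general theorem of \cite{BGMPV}, written in the variable $s$.

\begin{theorem}\label{t:tight}
Let $f\in C[0,1]$ satisfy $f,f',\dots,f^{(M)}\ge0$ and $f^{(M+1)}\le0$ on $(0,1)$. If $\cC\subset\Omega$ is a tight $M$-design, then $\mu_\cC$ minimizes $I_f$ over all probability measures on $\Omega$.
\end{theorem}

\begin{proof}
Let $\phi_0=f$ if $\eps=0$, and $\phi_0(s)=f[0,s]$ if $\eps=1$. Divide twice by $w$:
\[
\phi_0=r_0+w\phi_1,\qquad \phi_1=r_1+w\phi_2,
\]
where $r_i$ interpolates $\phi_i$ at $a_1,\dots,a_k$ and $\phi_{i+1}(s)=\phi_i[a_1,\dots,a_k,s]$. Define
\begin{equation}\label{eq:h}
h=\eps f(0)+s^\eps\big(r_0+r_1w+c\,w^2\big),\qquad c=\phi_2(1).
\end{equation}
A divided difference of $\phi_i$ of order $j$ is a divided difference of $f$ of order $j+ik+\eps$. Therefore $\phi_0$ and $\phi_1$ satisfy the hypothesis of Lemma~\ref{l:interp}(ii), while $c\ge0$ and $\phi_2[s,1]\le0$.

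By Lemma~\ref{l:interp}, each of $1$, $r_0$, $r_1$ and $w$ is a nonnegative combination of the $R_j$. So $h\in\K$ by Lemma~\ref{l:prod}. By construction $h=f$ on $\supp\nu_\cC$, and at all other points of $[0,1]$
\begin{equation}\label{eq:gap}
f-h=s^\eps w^2\,(\phi_2-c)=s^\eps w^2\,(s-1)\,\phi_2[s,1]\ge0 .
\end{equation}
Finally, $\deg h\le M$ gives $\int h\,d\nu_\cC=\int h\,d\nu$. Lemma~\ref{l:lp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i) and (ii)]
For $M-1\le p/2\le M$, the function $s^{p/2}$ satisfies the hypotheses of Theorem~\ref{t:tight}; at $p=0$ it is the constant $1$. Now use Section~\ref{s:sphere}.
\end{proof}

\section{Optimality of the 600-cell}\label{s:600}

Let $\Omega=\RP^3$, so that $\alpha=1/2$ and $\beta=-1/2$, and let $\cC$ be the set of $60$ lines through the vertices of the $600$-cell. With $s=\cos^2\theta$, put
\[
\chi_n=(2n+1)P_n=\frac{\sin(2n+1)\theta}{\sin\theta},\qquad u=4s\in[0,4],\qquad v=u-1 .
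\]
Then $\chi_1=v$, $\chi_2=u^2-3u+1$, and
\begin{equation}\label{eq:rec}
v\chi_n=\chi_{n-1}+\chi_n+\chi_{n+1}\qquad(n\ge1).
\end{equation}

Each line of $\cC$ makes the angles $0,\frac\pi2,\frac\pi3,\frac\pi5,\frac{2\pi}5$ with $1,15,20,12,12$ lines of $\cC$, respectively. The corresponding values of $u$ are $4$, $0$, $1$ and the roots $b_\pm=(3\pm\sqrt5)/2$ of $\chi_2$. Hence
\[
60\int\chi_n\,d\nu_\cC=(2n+1)+15(-1)^n+20A_n+12B_n,
\]
where $(A_n)_{n\ge0}$ repeats $1,0,-1$ and $(B_n)_{n\ge0}$ repeats $2,1,0,-1,-2$. This gives the known relations
\begin{equation}\label{eq:vanish}
\int\chi_n\,d\nu_\cC=0\qquad\text{for }n=1,2,3,4,5,7,8 .
\end{equation}

Our auxiliary polynomial is built from $\Pi=u\chi_2^2$ and
\[
G_0=v^2-5v+10,\qquad G_1=v^3-3v^2-4v+28 .
\]

\begin{lemma}\label{l:table}
The polynomials $\Pi$, $G_0\Pi$ and $G_1\Pi$ are nonnegative combinations of the $\chi_n$ with $n\le8$ and $n\ne6$.
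\end{lemma}

\begin{proof}
We have $\Pi=(1+v)(\chi_0+\dots+\chi_4)$. Repeated use of \eqref{eq:rec} gives the first four rows of Table~\ref{tab}, and the last two rows are combinations of these.
\end{proof}

\begin{table}[h]
\caption{Coefficients in the basis $\chi_n$.}\label{tab}
\begin{tabular}{c|rrrrrrrrr}
$n$ & 0&1&2&3&4&5&6&7&8\\ \hline
$\Pi$ & 2&4&4&4&3&1&0&0&0\\
$v\Pi$ & 4&10&12&11&8&4&1&0&0\\
$v^2\Pi$ & 10&26&33&31&23&13&5&1&0\\
$v^3\Pi$ & 26&69&90&87&67&41&19&6&1\\ \hline
$G_0\Pi$ & 10&16&13&16&13&3&0&1&0\\
$G_1\Pi$ & 36&63&55&62&50&14&0&3&1
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
By continuity in $p$ we may assume that $q=p/2$ lies in $(4,5)$. We work with the kernel $f=u^q=4^qs^{p/2}$.

\emph{Step 1: division by $\Pi$.} Euler's beta integral gives
\[
u^q=\kappa\int_0^\infty\frac{u^5}{u+z}\,z^{q-5}\,dz,\qquad \kappa=\frac{\sin\pi q}{\pi}>0 .
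\]
The polynomial $u^5-z^4(z^2+3z+1)^{-2}\,\Pi(u)$ vanishes at $u=-z$, so its quotient by $u+z$ is a polynomial in $u$ of degree at most $4$. Integrating in $z$, we obtain
\[
u^q=r(u)+\Pi(u)\psi(u),\qquad \deg r\le4,\qquad \psi(u)=\kappa\int_0^\infty\frac{z^{q-1}\,dz}{(z^2+3z+1)^2(u+z)} .
\]
Thus $r$ is the Hermite interpolant of $u^q$ at the zeros $0,b_-,b_+,b_-,b_+$ of $\Pi$. The derivatives of $u^q$ up to order $4$ are positive. By Newton's formula, $r$ is therefore a nonnegative combination of
\[
1,\quad u,\quad u(u-b_-),\quad u\chi_2,\quad u\chi_2(u-b_-).
\]
Since $u=\chi_1+1$ and $u-b_-=\chi_1+(1-b_-)$ lie in $\K$, so does $r$.

\emph{Step 2: a lower bound for $\psi$.} Put
\[
d\rho(z)=\frac{\kappa\,z^{q-1}\,dz}{(z+1)^2(z+4)(z^2+3z+1)^2},\qquad m_j=\int_0^\infty(z-1)^j\,d\rho(z)\quad(j=0,1,2).
\]
These integrals converge because $q<5$. Clearly $m_0,m_2>0$. Substituting $1/z$ for $z$ on $(0,1)$ gives
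\[
m_1=\kappa\int_1^\infty\frac{z-1}{(z+1)^2(z^2+3z+1)^2}\left(\frac{z^{q-1}}{z+4}-\frac{z^{5-q}}{4z+1}\right)dz>0,
\]
because $z^{q-1}>z^{5-q}$ and $z+4<4z+1$ for $z>1$.

For $0\le u\le4$ and $z>0$,
\begin{align*}
\frac{(z+1)^2(z+4)}{u+z}&=(z+4)(z+1-v)+v^2\,\frac{z+4}{u+z}\\
&\ge(z+4)(z+1-v)+v^2=G_0+(7-v)(z-1)+(z-1)^2 .
\end{align*}
The left side has $\rho$-integral $\psi(u)$. Also $7-v\ge 7-v+\frac14v^2(v-3)=\frac14G_1$, since $v\le3$. Hence
\begin{equation}\label{eq:psi}
\psi\ge m_0G_0+\tfrac14m_1G_1+m_2\qquad\text{on }[0,4],
\end{equation}
with equality exactly at $u=1$ and $u=4$.

\emph{Step 3: the auxiliary polynomial.} Let
\begin{equation}\label{eq:h600}
h=r+m_0\,G_0\Pi+\tfrac14m_1\,G_1\Pi+m_2\,\Pi .
\end{equation}
By \eqref{eq:psi} and $\Pi\ge0$, we have $h\le f$, with equality exactly at $u=0,b_-,1,b_+,4$. By Step 1 and Lemma~\ref{l:table}, $h$ lies in $\K$ and involves only the $\chi_n$ with $n\le8$ and $n\ne6$. So $\int h\,d\nu_\cC=\int h\,d\nu$ by \eqref{eq:vanish}, and Lemma~\ref{l:lp} completes the proof.
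\end{proof}

\section{Uniqueness of minimizers}\label{s:uniq}

The same polynomials determine all minimizers. Part (i) below is proved in \cite{BGMPV} by means of cardinality bounds for designs. Part (ii) answers a question from the closing remarks of the arXiv version of that paper.

\begin{proposition}
\begin{enumerate}[(i)]
\item In Theorem~\ref{t:tight}, suppose that $f^{(M)}>0$ and $f^{(M+1)}<0$ on $(0,1)$, as is the case for $s^{p/2}$ with $2M-2<p<2M$. Then every minimizer is the uniform measure on a tight $M$-design.
\item For $8<p<10$, every minimizer of the $p$-frame energy on $\RP^3$ is the uniform measure on the lines of a $600$-cell.
\end{enumerate}
\end{proposition}

\begin{proof}
In (ii) put $M=5$. In both cases $\cC$ is an $M$-design and $\supp\nu_\cC$ has at most $M+1$ points. Also $h<f$ off $\supp\nu_\cC$, by \eqref{eq:gap} or \eqref{eq:psi}.

We claim that $\widehat h_n>0$ for $1\le n\le M$. In (ii) this follows from the term $m_2\Pi$ of \eqref{eq:h600}. In (i) we have $c>0$, so it is enough to consider the term $s^\eps w^2$ of \eqref{eq:h}. If $\eps=0$, then $w$ contains each of $P_0,\dots,P_k$ with a positive coefficient by \eqref{eq:Q}, and $P_iP_j$ contains $P_{i+j}$ with a positive coefficient. If $\eps=1$, then \eqref{eq:abel} expresses $sw^2$ as a nonnegative combination of $Q_0,\dots,Q_M$ in which $Q_M$ must occur, and \eqref{eq:Q} applies again.

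Let $\mu$ be a minimizer. Both inequalities in the proof of Lemma~\ref{l:lp} are then equalities. The first gives $s(x,y)\in\supp\nu_\cC$ for all $x,y\in\supp\mu$. The second gives $\int Y_{n,l}\,d\mu=0$ for $1\le n\le M$. So for each $x\in\supp\mu$, the distribution of $s(x,\cdot)$ under $\mu$ is carried by $\supp\nu_\cC$ and has the same moments as $\nu_\cC$ up to order $M$. It must therefore equal $\nu_\cC$. Comparing the masses at $s=1$ gives $\mu(\{x\})=1/|\cC|$. Thus $\mu=\mu_{\mathcal B}$ for a set $\mathcal B$ with $|\mathcal B|=|\cC|$ and $\nu_{\mathcal B}=\nu_\cC$, which proves (i).

In (ii), the unit vectors on the lines of $\mathcal B$ form a spherical $11$-design with $120$ points in $\R^4$. Boyvalenkov and Danev \cite{BD} proved that every such design is the vertex set of a $600$-cell.
\end{proof}

\end{document}
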